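\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\overline{d}}
\newcommand{\ld}{\underline{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Sharp criteria for mean Li-Yorke chaos in transitive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05; 37A05}
\keywords{mean Li-Yorke chaos, mean proximal pair, mean sensitivity, discrete spectrum, rigidity}

\begin{abstract}
Garc\'ia-Ramos and Jin proved that a mean sensitive system is mean Li-Yorke chaotic if some transitive point is mean proximal to a periodic point. We determine which generic points can replace the periodic point. In transitive, totally transitive, weakly mixing and mixing systems, they are the points whose measure is, respectively, periodic, of rational discrete spectrum, of discrete spectrum and rigid. For every other measure there is a counterexample, unless the system carrying the point is already chaotic. We also replace mean sensitivity by a weaker condition that is necessary and sufficient for chaos among the transitive points, and that is automatic when the measure is not periodic.
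\end{abstract}

\maketitle

\section{Introduction}

Li-Yorke chaos follows from rather mild assumptions. It holds in systems of positive entropy \cite{BGKM}, in nontrivial weakly mixing systems, and in infinite transitive systems with a periodic point; see \cite{HY,AGHSY}. Its averaged version, called mean Li-Yorke chaos or DC2 chaos, is harder to obtain. Downarowicz \cite{D} derived it from positive entropy (see also \cite{HLY}). Downarowicz and Lacroix \cite{DL} derived it from an isomorphism invariant called measure-theoretic chaos, which some measures of zero entropy also possess. Devaney chaos does not imply distributional chaos \cite{O}, although it does so in the presence of shadowing \cite{LLT}.

The result closest to ours is due to Garc\'ia-Ramos and Jin \cite[Theorem 1.1]{GJ}: a mean sensitive system in which a transitive point is mean proximal to a periodic point is mean Li-Yorke chaotic. One may ask whether mean sensitivity is needed here, and which points can take the place of the periodic point. We answer the first question, and we answer the second for all generic points. The answer to the second depends on how strongly transitive the system is.

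\medskip

We now fix the terminology. A \textit{topological dynamical system} (TDS) $(X,T)$ consists of a compact metric space $(X,d)$ and a continuous map $T:X\to X$. For nonempty open $U,V\subset X$ let $N(U,V)=\{n\ge1:U\cap T^{-n}V\ne\emptyset\}$. The system is \textit{transitive} if all these sets are nonempty, \textit{totally transitive} if every $T^n$, $n\geq 1$, is transitive, \textit{weakly mixing} if $T\times T$ is transitive, and \textit{mixing} if all the sets $N(U,V)$ are cofinite. Weak mixing holds exactly when every $N(U,V)$ is \textit{thick}, that is, contains arbitrarily long intervals \cite{F}. A point with dense orbit is a \textit{transitive point}. In a transitive system these points form an invariant dense $G_\delta$ set $\Tr$, and each of them visits every nonempty open set infinitely often.

Put
\[
d_N(x,y)=\frac1N\sum_{t=0}^{N-1}d(T^tx,T^ty),\qquad
\ld=\liminf_{N\to\infty}d_N,\qquad \ud=\limsup_{N\to\infty}d_N .
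\]
Then $\ud$ is a pseudometric and $\ud(Tx,Ty)=\ud(x,y)$. A pair $(x,y)$ is \textit{mean proximal} if $\ld(x,y)=0$, \textit{mean asymptotic} if $\ud(x,y)=0$, and a \textit{mean Li-Yorke pair} if $\ld(x,y)=0<\ud(x,y)$. A set is a \textit{mean Li-Yorke set} if any two of its distinct points form a mean Li-Yorke pair. It has \textit{modulus} $\eta>0$ if $\ud\ge\eta$ on all these pairs. A TDS with an uncountable mean Li-Yorke set is \textit{mean Li-Yorke chaotic}. A TDS is \textit{mean sensitive} if for some $\delta>0$ every nonempty open set contains points $x,y$ with $\ud(x,y)>\delta$. By the triangle inequality this agrees with the definition in \cite{GJ}.

A point $x$ is \textit{generic} for an invariant probability measure $\nu$ if $\frac1N\sum_{t<N}\delta_{T^tx}\to\nu$ in the weak$^*$ topology, and \textit{quasi-generic} for $\nu$ if this holds along a subsequence. Testing on Lipschitz functions shows that a point which is mean proximal to a generic point of $\nu$ is quasi-generic for $\nu$. We call $\nu$ \textit{periodic} if $T^t=\mathrm{id}$ almost everywhere for some $t\ge1$. It has \textit{discrete spectrum} if $L^2(\nu)$ is spanned by eigenfunctions, and \textit{rational discrete spectrum} if in addition all eigenvalues are roots of unity. It is \textit{rigid} if there are $n_k\to\infty$ with $f\circ T^{n_k}\to f$ for all $f\in L^2(\nu)$. Measures are not assumed to be ergodic.

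We match four classes of systems with four types of measures. Going down the table, the classes get smaller and the types get larger.

\begin{center}
\medskip
\begin{tabular}{c|l|l}
$\tau$ & system of class $\tau$ & measure of type $\tau$\\ \hline
1 & transitive & periodic\\
2 & totally transitive & rational discrete spectrum\\
3 & weakly mixing & discrete spectrum\\
4 & mixing & rigid
\end{tabular}
\medskip
\end{center}

\begin{Theorem}\label{thm1}
Let $(X,T)$ be a TDS of class $\tau$ with a transitive point $q$ that is quasi-generic for a measure of type $\tau$. Then the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is mean sensitive, or none of the pairs $(q,T^nq)$, $n\ge1$, is mean asymptotic.
\item There is an uncountable mean Li-Yorke set of transitive points.
\item There is a mean Li-Yorke set $K$ of transitive points which is a countable union of Cantor sets and is dense in some nonempty open set (in $X$, if $\tau\ge2$).
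\end{enumerate}
The set $K$ can be chosen with a modulus if and only if $(X,T)$ is mean sensitive. Condition {\rm(1)} holds whenever $q$ is quasi-generic for some measure that is not periodic.
\end{Theorem}

The theorem of Garc\'ia-Ramos and Jin is contained in the case $\tau=1$, since a mean sensitive system has no isolated points and so is transitive once it has a dense orbit. Example \ref{ex2} shows that our statement covers more systems even when $q$ is mean proximal to a fixed point. The other cases need no periodic points. For instance, a nontrivial minimal system has a dense uncountable mean Li-Yorke set if it is weakly mixing and has an ergodic measure with discrete spectrum, or if it is mixing and has a rigid ergodic measure. Ergodic measures with discrete spectrum have isometric models, so the criterion of \cite{DL} does not apply to them.

\medskip

Our second theorem shows that each row of the table is exact.

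\begin{Theorem}\label{thm2}
Let $(Y,S)$ be a TDS, let $p\in Y$ be generic for a measure $\nu$, and let $\tau\in\{1,2,3,4\}$. Then the following are equivalent:
\begin{enumerate}
\item Every mean sensitive TDS of class $\tau$ that contains $(Y,S)$ as a subsystem and has a transitive point mean proximal to $p$ is mean Li-Yorke chaotic.
\item The measure $\nu$ is of type $\tau$, or $(Y,S)$ is itself mean Li-Yorke chaotic.
\end{enumerate}
Moreover, if $\nu$ is not of type $\tau$, then some TDS satisfies the hypotheses of {\rm(1)} and has no mean Li-Yorke pair of transitive points.
\end{Theorem}

Thus the periodic orbit in \cite{GJ} cannot be replaced by any infinite minimal equicontinuous system. An odometer can replace it in totally transitive systems, and an irrational rotation can replace it in weakly mixing systems but not in all totally transitive ones. Theorem \ref{thm2} applies to almost every point of any ergodic measure and to every point of a uniquely ergodic system. We claim no such classification for points $p$ whose empirical measures diverge. Some assumption on the statistics of a transitive point is needed even for mixing, mean sensitive systems with dense periodic points; see Example \ref{ex1}.

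\medskip

Theorem \ref{thm1} also gives a criterion whose hypotheses involve neither transitivity nor averages.

\begin{Corollary}\label{cor}
Suppose that a TDS has finitely many ergodic measures, at least one of them non-atomic, and that all its minimal sets are finite. Then it is mean Li-Yorke chaotic.
\end{Corollary}

Section 2 contains the proofs of Theorem \ref{thm1} and Corollary \ref{cor}, which use the Baire category method of \cite{HY,GJ}. Section 3 contains the construction that proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm1}}

Cantor sets will be supplied by a theorem of Mycielski; see \cite[Theorem 5.10]{A}.

\begin{Lemma}[Mycielski]\label{myc}
If $Z$ is a perfect compact metric space and $G\subset Z\times Z$ is residual, then there is a dense countable union of Cantor sets $K\subset Z$ such that $(x,y)\in G$ for all distinct $x,y\in K$.
\end{Lemma}

For an invariant measure $\nu$, an integer $n$ and $\epsilon>0$ put
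\[
\|n\|=\int d(x,T^{|n|}x)\,d\nu(x),\qquad R_\epsilon=\{n\ge1:\|n\|<\epsilon\}.
\]
By invariance $\int d(T^ax,T^bx)\,d\nu=\|a-b\|$ for $a,b\ge0$, so $\|\cdot\|$ is subadditive. If $q$ is quasi-generic for $\nu$, then
\begin{equation}\label{qg}
\ld(T^aq,T^bq)\le\|a-b\|\le\ud(T^aq,T^bq)\qquad(a,b\ge0).
\end{equation}
The next lemma collects standard facts. A subset of $\N$ is \textit{syndetic} if its complement is not thick.

\begin{Lemma}\label{spec}
We have $\|h_k\|\to0$ if and only if $f\circ T^{|h_k|}\to f$ for all $f\in L^2(\nu)$. Furthermore:
\begin{enumerate}
\item $\nu$ is periodic if and only if $\|t\|=0$ for some $t\ge1$;
\item if $\nu$ has rational discrete spectrum, then every $R_\epsilon$ contains $t\N$ for some $t\geq1$;
\item $\nu$ has discrete spectrum if and only if every $R_\epsilon$ is syndetic;
\item $\nu$ is rigid if and only if every $R_\epsilon$ is infinite.
\end{enumerate}
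\end{Lemma}

\begin{proof}
If $\|h_k\|\to0$, then $f\circ T^{|h_k|}\to f$ for Lipschitz $f$, and hence for all $f\in L^2(\nu)$. For the converse take a finite $\epsilon$-dense set $F\subset X$, put $f_z=d(z,\cdot)$, and use
\begin{equation}\label{net}
d(x,y)\le2\epsilon+\sum_{z\in F}|f_z(x)-f_z(y)|.
\end{equation}
This also gives (4), and (1) is clear.

Suppose that $\nu$ has discrete spectrum. Approximating the functions $f_z$ in \eqref{net} by linear combinations of eigenfunctions, we see that $R_{3\epsilon}$ contains a set
\begin{equation}\label{bohr}
\{n\ge1:|\lambda_j^n-1|<\delta\text{ for }1\le j\le r\},
\end{equation}
where $\delta>0$ and the $\lambda_j$ are eigenvalues. This set is syndetic, and it contains some $t\N$ if the $\lambda_j$ are roots of unity. Conversely, let every $R_\epsilon$ be syndetic. By (4) the isometry $f\mapsto f\circ T$ has dense range, so it is unitary. As $(\Z,\|\cdot\|)$ is totally bounded, all its orbits in $L^2(\nu)$ are precompact. This is the classical characterization of discrete spectrum.
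\end{proof}

Part (1) of the following lemma is in \cite{GJ}. The continuity in part (2) is the dichotomy between mean sensitivity and almost mean equicontinuity from \cite{LTY,G}. We include the short proofs.

\begin{Lemma}\label{dich}
Let $(X,T)$ be transitive and let $q\in\Tr$.
\begin{enumerate}
\item If $(X,T)$ is mean sensitive, then $\{\ud\ge\eta\}$ is residual in $X\times X$ for some $\eta>0$.
\item Otherwise $\ud$ is continuous on $\Tr\times\Tr$. In this case, if $\ud(q,T^tq)=0$ for some $t\ge1$, then every transitive point is mean asymptotic to one of $q,\dots,T^{t-1}q$. If there is no such $t$, then $\{\ud>0\}$ is residual in $X\times X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\delta$ be a constant of mean sensitivity and $\eta=\delta/2$. The closed sets $F_M=\{d_N\le\eta\text{ for all }N\ge M\}$ cover $\{\ud<\eta\}$. If $F_M$ contained a nonempty open set $U\times V$, then $\ud\le\delta$ on $U\times U$, which is impossible.

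(2) Given $\epsilon>0$, there is a nonempty open $U$ with $\ud\le\epsilon$ on $U\times U$. The sets $T^{-n}U$ have the same property and cover $\Tr$, which proves continuity. If $\ud(q,T^tq)=0$, then $\min_{0\le j<t}\ud(\cdot,T^jq)$ vanishes on the orbit of $q$, and hence on $\Tr$. If there is no such $t$, then the relatively open subset $\{\ud>0\}$ of $\Tr\times\Tr$ contains the dense set $\{(T^aq,T^bq):a\ne b\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $q$ be quasi-generic for the measure $\nu$ of type $\tau$. We first find a nonempty open set $O\subset X$ such that, for every $\epsilon>0$, each nonempty open subset of $O\times O$ contains a pair $(T^aq,T^bq)$ with $\|a-b\|<\epsilon$.

If $\tau=1$, choose $t\geq1$ with $\|t\|=0$. The $t$ closed sets $\overline{\{T^{nt+j}q:n\ge0\}}$, $0\le j<t$, cover $X$. One of them has nonempty interior, and we take this interior as $O$.

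If $\tau\ge2$, we take $O=X$. For nonempty open $U,V$, the set $N(U,V)$ meets every $t\N$ if $\tau=2$, is thick if $\tau=3$, and is cofinite if $\tau=4$. In each case Lemma \ref{spec} gives $n\in N(U,V)\cap R_\epsilon$. Choose $a$ with $T^aq\in U\cap T^{-n}V$ and let $b=a+n$.

By \eqref{qg}, each of the open sets $\{d_N<1/M\text{ for some }N\ge M\}$, $M\ge1$, is dense in $O\times O$. Hence the mean proximal pairs are residual in $\overline O\times\overline O$.

\medskip

(1)$\Longrightarrow$(3). By Lemma \ref{dich} the set $\{\ud>0\}$ is residual in $X\times X$. In particular $X$ has no isolated points, and $\overline O$ is perfect. The mean Li-Yorke pairs of transitive points are therefore residual in $\overline O\times\overline O$, and Lemma \ref{myc} gives $K$. In the mean sensitive case we use $\{\ud\ge\eta\}$ instead of $\{\ud>0\}$ and obtain the modulus $\eta$.

(3)$\Longrightarrow$(2) is clear.

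(2)$\Longrightarrow$(1). If (1) fails, then by Lemma \ref{dich}(2) the set $\Tr$ meets only finitely many mean asymptotic classes. So every mean Li-Yorke subset of $\Tr$ is finite.

\medskip

If $(X,T)$ is not mean sensitive, the continuity of $\ud$ shows that a mean Li-Yorke subset of $\Tr$ with a modulus is discrete, and hence countable. The last assertion of the theorem follows from \eqref{qg} and Lemma \ref{spec}(1).
\end{proof}

\begin{Remark}\label{rmk}
If $\nu$ is carried by fixed points, then $t=1$ in the proof, and $K$ is dense in $X$ also for $\tau=1$. For $\tau=3$ it is enough that each $N(U,V)$ meets the sets \eqref{bohr}. So weak mixing may be relaxed to weak scattering, which means that the product with every minimal equicontinuous system is transitive.
\end{Remark}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Among the non-atomic ergodic measures choose $\mu$ whose support $Z$ is minimal under inclusion. We work in $(Z,T)$, which is transitive and infinite, and therefore not minimal.

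The non-transitive points are dense in $Z$. Otherwise there is a nonempty open $U$ with $\overline U\subset\Tr$. By compactness all points of $\overline U$ return to $U$ within a bounded time $L$. Then $\bigcup_{n\le L}T^n\overline U$ is a closed invariant subset of $\Tr$, and $Z$ is minimal, a contradiction.

Let $t$ be a common period of the finitely many periodic orbits. If $z\in Z$ is not transitive, then by the choice of $Z$ every ergodic measure on its orbit closure sits on a periodic orbit. Hence $\|t\|=0$ for every measure for which $z$ is quasi-generic, and $\ud(z,T^tz)=0$. So the $G_\delta$ set $\{z:\ld(z,T^tz)=0\}$ is dense. The quasi-generic points of $\mu$ also form a dense $G_\delta$ set. A point in both sets is transitive, is quasi-generic for a measure with $\|t\|=0$, and is quasi-generic for the non-periodic measure $\mu$. Now apply Theorem \ref{thm1} with $\tau=1$.
\end{proof}

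The next example is a direct consequence of Ratner's equidistribution theorem \cite{R}. We use it in this form: if $\Gamma$ is a lattice in a connected Lie group $G$ and $(h_s)$ is a unipotent one-parameter subgroup, then $\frac1L\int_0^Lf(h_sx)\,ds$ converges as $L\to\infty$ for every $x\in G/\Gamma$ and every bounded continuous $f$.

\begin{Example}\label{ex1}
There is a mixing, mean sensitive TDS with dense periodic points and no mean Li-Yorke pair.
\end{Example}

\begin{proof}
Let $X=\mathcal L\cup\{\infty\}$ be the one-point compactification of the space $\mathcal L=\mathrm{SL}_2(\mathbb R)/\mathrm{SL}_2(\Z)$ of unimodular lattices. Let $h_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $T=h_1$. The Haar measure has full support and is mixing for $T$ \cite{HM}. So $(X,T)$ is mixing. Also $\ud$ equals a positive constant at almost every pair, which gives mean sensitivity. A lattice with a primitive vector $(a,0)$, $a^2\in\mathbb Q$, is periodic for $T$, and any lattice can be brought to this form by a small rotation followed by a diagonal matrix close to the identity.

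Ratner's theorem, applied to $d$ on $\mathcal L\times\mathcal L$ and to $d(\cdot,\infty)$ on $\mathcal L$, shows that $\frac1N\int_0^Nd(h_sx,h_sy)\,ds$ converges for all $x,y\in X$. The maps $h_s$, $|s|\le1$, are equicontinuous on $X$, so these averages tend to zero along a sequence exactly when $d_N(x,y)$ does. Thus every mean proximal pair is mean asymptotic.
\end{proof}

\section{On Systems with Few Mean Li-Yorke Pairs}

In this section we prove Theorem \ref{thm2}. We build a recurrent sequence by cutting and stacking. The spacers are filled with the orbit of $p$ at certain scales, and with a quadratic phase that keeps different shifts apart at the other scales. Recursive insertion of a given system into a transitive one was used, for other purposes, in \cite{LTY,GLZ}.

\medskip

Fix $(Y,S)$ with a metric $d_Y\le1$, and a point $p$ generic for a measure $\nu$ that is not periodic. From now on $\|\cdot\|$ and $R_\epsilon$ refer to $\nu$ and $d_Y$, so $\|h\|>0$ for $h\ne0$. Since $p$ is generic, for each $m\ge1$ there is an integer $u(m)\ge4m$ such that
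\begin{equation}\label{gen}
\sum_{t=M}^{2M-1}d_Y(S^{t+c}p,S^{t+c'}p)\ge\frac M2\|c-c'\|\qquad(M\ge u(m),\ 0\le c,c'\le3m).
\end{equation}
Fix also a sequence $(y_k)$ in $Y$ having every point of $Y$ as a subsequential limit.

Let $\T$ be the unit circle and $b(t)=\exp(\pi\mathrm i\sqrt2\,t^2)$. For every finite interval $I\subset\Z$ and all integers $a\ne a'$,
\begin{equation}\label{weyl}
\sum_{t\in I}\tfrac12|b(t+a)-b(t+a')|\ge\tfrac12|I|-|a-a'|.
\end{equation}
Indeed, $\frac12|z-z'|\ge\frac12(1-\operatorname{Re}z\overline{z'})$ on $\T$. With $h=a-a'$, the numbers $b(t+a)\overline{b(t+a')}$ form a geometric progression of ratio $\exp(2\pi\mathrm i\sqrt2h)$. As $\operatorname{dist}(\sqrt2h,\Z)\ge1/(4|h|)$, their sum over $I$ has modulus at most $2|h|$.

Our alphabet is the compact space $\mathcal A=\{*\}\sqcup\T^2\sqcup Y$. Its metric $\varrho$ is $\frac12\max(|z_1-z_1'|,|z_2-z_2'|)$ on $\T^2$, is $d_Y$ on $Y$, and is $1$ between different parts. Let $\sigma$ be the shift on $\Omega=\mathcal A^{\Z_+}$, with the metric $d(x,x')=\sum_{t\ge0}2^{-t}\varrho(x(t),x'(t))$. Then
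\begin{equation}\label{comp}
\sum_{t<N}\varrho(x(t),x'(t))\le Nd_N(x,x')\le2+2\sum_{t<N}\varrho(x(t),x'(t)).
\end{equation}
We regard $(Y,S)$ as a subsystem of $(\Omega,\sigma)$ through $y\mapsto(S^ty)_{t\ge0}$. Another subsystem is the set $D$ of all sequences
\[
t\mapsto(\beta_1\gamma_1^tb(t),\ \beta_2\gamma_2^tb(t)),\qquad \beta_1,\beta_2,\gamma_1,\gamma_2\in\T.
\]
No two distinct points of $D$ are mean proximal. Indeed, if $|\beta\gamma^t-\beta'\gamma'^t|$ is arbitrarily small at two consecutive times, then $\gamma=\gamma'$ and $\beta=\beta'$.

\medskip

A \textit{scheme} is an infinite set $P=\{n_1<n_2<\cdots\}$ of integers $\ge2$, together with a subsequence $m_1=n_1<m_2<\cdots$, such that
\begin{equation}\label{growth}
m_{k+1}\ge4kv_k\quad(k\ge1),\qquad\text{where } u_k=u(m_k),\quad v_k=2ku_k.
\end{equation}
In particular $m_{k+1}\ge32k^2m_k$. Put $n_0=m_0=0$. For $n\in P$ with $m_{k+1}\le n<m_{k+2}$, $k\ge0$, define
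\[
l(n)=m_k,\qquad r(n)=n_k.
\]
The maps $l$ and $r$ are finite-to-one, $r(n)\le l(n)\le n/32$, and $l(n)/n\to0$.

For $n\in P\cup\{0\}$ define $B_n\in\Omega$ by
\[
B_n(t)=\begin{cases}
S^tp&\text{if } n=m_k,\ k\ge1,\ u_k\le t<v_k,\\
S^{t-v_k}y_k&\text{if } n=m_k,\ k\ge1,\ v_k\le t<2v_k,\\
(b(t),b(t-n))&\text{otherwise.}
\end{cases}
\]
Let $C_0(0)=*$ and $C_0(t)=B_0(t)$ for $t\ge1$. For $n\in P$ define recursively
\begin{equation}\label{rec}
C_n(t)=\begin{cases}
C_{l(n)}(t)&\text{if } 0\le t<n,\\
C_{r(n)}(t-n)&\text{if } n\le t<2n,\\
B_n(t)&\text{if } t\ge2n.
\end{cases}
\end{equation}
The sets $A_n=\{t:C_n(t)=*\}$ satisfy
\begin{equation}\label{markers}
A_0=\{0\},\qquad A_n=A_{l(n)}\cup(n+A_{r(n)})\subset[0,2n].
\end{equation}
If $n\ge m_{k+1}$, then $C_n$ agrees with $C_{m_k}$ on $[0,m_{k+1})$. So $C_n$ converges, as $n\to\infty$ in $P$, to a point $q$ that agrees with $C_{m_k}$ on $[0,m_{k+1})$ for every $k$. Let $X$ be the orbit closure of $q$.

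\begin{Lemma}\label{basic}
For every scheme the following hold.
\begin{enumerate}
\item For all nonempty open $U,V\subset X$ there is $h\ge0$ such that $n+h\in N(U,V)$ for all large $n\in P$.
\item $Y\subset X$, and $(q,p)$ is mean proximal.
\item $(X,\sigma)$ is mean sensitive.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The point $z_k=\sigma^{m_{k+1}}q$ agrees with $C_{n_k}$ on $[0,m_{k+1})$. Hence $\sigma^{n_k}z_k$ agrees with $C_{r(n_k)}$ on $[0,n_k)$. So $z_k\to q$ and $\sigma^{n_k}z_k\to q$. In particular $q$ is recurrent, and there are $a,h\ge0$ with $\sigma^aq\in U$ and $\sigma^{a+h}q\in V$. For large $k$ we have $\sigma^az_k\in U$ and $\sigma^{n_k+h}\sigma^az_k\in V$.

(2) The point $\sigma^{v_k}q$ agrees with the orbit of $y_k$ on $[0,v_k)$, so $Y\subset X$. Also $q(t)=S^tp$ on $[u_k,v_k)$, so $d_{v_k}(q,p)\to0$ by \eqref{comp}.

(3) The first coordinate of $q(t)$ is $b(t)$ on $[2v_k,m_{k+1})$, and $v_k/m_{k+1}\to0$. By \eqref{weyl}, $\ud(\sigma^aq,\sigma^{a'}q)\ge\frac12$ whenever $a\ne a'$. Every nonempty open set contains two such points.
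\end{proof}

We next describe all points of $X$. A \textit{site} is a pair $(n,a)$ with $n\in P\cup\{0\}$ and $a\in A_n$. For $n\in P$, the \textit{predecessor} of $(n,a)$ is the site $(l(n),a)$ if $a<n$, and the site $(r(n),a-n)$ if $a\ge n$. A \textit{chain} is an infinite sequence of sites $(j_i,a_i)_{i\ge0}$ that starts at $(0,0)$ and in which each site is the predecessor of the next. In a chain $j_{i+1}/j_i\to\infty$.

\begin{Lemma}\label{chain}
If $z\in X$ and $z(0)=*$, then there is a chain such that, for all $i$,
\begin{equation}\label{ch}
z(t)=C_{j_i}(t+a_i)\qquad(0\le t<\tfrac34j_{i+1}).
\end{equation}
\end{Lemma}

\begin{proof}
For any chain, \eqref{rec} gives $C_{j_{i+1}}(t+a_{i+1})=C_{j_i}(t+a_i)$ when $0\le t<j_{i+1}-a_i$. Since $a_i\le2j_i\le j_{i+1}/16$, formula \eqref{ch} consistently assigns a point of $\Omega$ to each chain. A site is the predecessor of only finitely many sites, so the chains form a compact space in the product topology. The assignment is continuous, and therefore has closed image.

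If $q(a)=*$, then the sites $(m_k,a)$ with $k$ large, together with their iterated predecessors, form a chain whose point is $\sigma^aq$. As $*$ is isolated in $\mathcal A$, the point $z$ is a limit of such points.
\end{proof}

Call $x\in X$ \textit{marked} if $\sigma^{s'}x=\sigma^sz$ for some $s,s'\ge0$ and some $z\in X$ with $z(0)=*$. Every transitive point is marked.

\begin{Lemma}\label{unmarked}
If $x\in X$ is not marked, then $\sigma^Mx\in Y\cup D$ for some $M\ge0$.
\end{Lemma}

\begin{proof}
We record the places where pieces are joined. Let $E_0=\{0,1\}$ and
\[
E_n=E_{l(n)}\cup(n+E_{r(n)})\cup\{2n\},
\]
with $u_k,v_k,2v_k$ added when $n=m_k$. By \eqref{growth}, the sets $E_{l(n)}$ and $E_{r(n)}$ lie in $[0,n/2]$. Put $E=\bigcup_kE_{m_k}$ and $A=\bigcup_kA_{m_k}=\{t:q(t)=*\}$. If $e<e'$ are consecutive elements of $E$, then $q|_{[e,e')}$ is the single symbol $*$ or an initial segment of a point of $Y\cup D$.

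Given $L$, let $L'$ be the largest element of $\bigcup_{n\le2L}E_n$. We claim that if $e<e'\le e+L$ are consecutive elements of $E_n$, then $\operatorname{dist}(e,A_n)\le L'$. For $n\le2L$ this holds because $0\in A_n$. For $n>2L$ it follows by induction, since every gap of $E_n$ that is not a gap of $E_{l(n)}$ or of $n+E_{r(n)}$ has length at least $n/2$. The same statement then holds for $E$ and $A$.

Write $x=\lim\sigma^{t_i}q$. If for a fixed integer $s$ we had $t_i-s\in A$ infinitely often, a limit point of $\sigma^{t_i-s}q$ along these indices would show that $x$ is marked. Hence $\operatorname{dist}(t_i,A)\to\infty$. By the claim, for each $L$ the interval $[t_i,t_i+L]$ contains at most one element of $E$ when $i$ is large. After passing to a subsequence, the distance from $t_i$ to $E\cap[t_i,\infty)$ is a constant $M$ or tends to infinity; in the second case put $M=0$. The points $\sigma^{t_i+M}q$ then agree with points of the closed invariant set $Y\cup D$ on longer and longer initial intervals. So $\sigma^Mx\in Y\cup D$.
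\end{proof}

We call a scheme \textit{separating} if it satisfies one of the following conditions.
\begin{enumerate}
\item[(I)] There is $\epsilon>0$ such that $\|n+h\|\ge\epsilon$ whenever $n\in P$, $n\ge m_2$ and $|h|\le3l(n)$.
\item[(II)] We have $n_k=m_k$ for all $k$, and
\[
\theta(m_{k+1})\le\tfrac14\min\{\theta(h):0<|h|\le3m_k\}\qquad(k\ge1)
\]
for some even subadditive function $\theta:\Z\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $\theta(h_i)\to0$ whenever $\|h_i\|\to0$.
\end{enumerate}

\begin{Lemma}\label{sep}
For a separating scheme, no two marked points form a mean Li-Yorke pair.
\end{Lemma}

\begin{proof}
Let $x,x'$ be marked and not mean asymptotic. We show that $\ld(x,x')>0$. Applying the same power of $\sigma$ to both points, we may assume that $x=\sigma^sz$ and $x'=\sigma^{s'}z'$, where $z,z'\in X$ and $z(0)=z'(0)=*$. Note that $x\ne x'$. Let $(j_i,a_i)$ and $(j_i',a_i')$ be chains for $z$ and $z'$, and put $c_i=a_i+s$, $c_i'=a_i'+s'$. For all large $i$,
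\begin{equation}\label{follow}
0\le c_i\le3j_i,\qquad x(t)=C_{j_i}(t+c_i)\quad(0\le t<\tfrac12j_{i+1}),
\end{equation}
and likewise for $x'$.

\medskip

\textit{Step 1. There is $\kappa>0$ such that $\|c_i-c'_{i'}\|\ge\kappa$ whenever $j_i=j'_{i'}$ and this common value is large enough.}

First, $c_i\ne c'_{i'}$ for such indices. Otherwise \eqref{follow} shows that $x$ and $x'$ agree on $[0,j_i)$, which is false for large $j_i$.

Assume (I). Put $g=s-s'$ and $H=\bigcup_n(A_n-A_n)$, so that $c_i-c'_{i'}\in g+H$. By \eqref{markers} and induction, each nonzero element of $H$ has the form $\pm(n+h)$ with $n\in P$ and $|h|\le2l(n)$. We have $n\geq m_2$ and $l(n)\ge|g|$ for all but finitely many $n\in P$. So $\|w\|\ge\epsilon$ for all but finitely many $w\in g+H$, and $\|\cdot\|$ has a positive lower bound on $(g+H)\setminus\{0\}$.

Assume (II). Now $l(m_{i+1})=r(m_{i+1})=m_i$, so $j_i=j'_i=m_i$. The numbers $h_i=c_i-c_i'$ satisfy $h_{i+1}-h_i\in\{0,\pm m_{i+1}\}$. Fix a large $k$, so that $0<|h_k|\le3m_k$. By (II), $\theta(m_{k+e})\le4^{-e}\theta(h_k)$ for $e\ge1$. Hence $\theta(h_i)\ge\frac23\theta(h_k)>0$ for all $i\ge k$, and therefore $\inf_{i\ge k}\|h_i\|>0$.

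\medskip

\textit{Step 2. Separation at every large scale.}

In each of the four sequences $(j_i)$, $(j'_i)$, $(u_k)$, $(v_k)$ the ratio of consecutive terms tends to infinity. So for large $N$ each has at most one term in $(10^{-15}N,N]$. One of the five intervals $(10^{-3e-3}N,10^{-3e}N]$, $0\le e\le4$, therefore contains no term of any of them. For this $e$ put $M=\lceil10^{-3e-1}N\rceil$. Then $10^{-13}N\le M\le N/2$, and none of the four sequences meets $[M/50,5M]$.

Let $j=j_i$ and $j'=j'_{i'}$ be the last terms of their sequences below $M/50$, and put $c=c_i$, $c'=c'_{i'}$. Both $j$ and $j'$ tend to infinity with $N$. By \eqref{follow} and \eqref{rec}, for $t\in I=[M,2M)$ we have
\[
x(t)=B_j(t+c),\qquad x'(t)=B_{j'}(t+c'),\qquad t+c,\ t+c'\in[M,3M].
\]
The intervals $[u_k,2v_k)$ are pairwise disjoint. If $[M,3M]$ meets one of them, then $u_k<M/50$ and $v_k>5M$, so $[M,3M]\subset[u_k,v_k)$. Thus each of $x,x'$ takes its values on $I$ entirely in $\T^2$ or entirely in $Y$. Let $\Sigma=\sum_{t\in I}\varrho(x(t),x'(t))$.

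If one point takes values in $\T^2$ and the other in $Y$, then $\Sigma=M$.

Suppose that both take values in $\T^2$. By Step 1, $(j,c)\ne(j',c')$. We apply \eqref{weyl} to the first coordinate if $c\ne c'$, and to the second coordinate if $c=c'$ and $j\ne j'$. In both cases $\Sigma\ge M/2-3M/50\ge M/4$.

Suppose that both take values in $Y$. Then $[M,3M]\subset[u_k,v_k)$ for a unique $k$, and $j=j'=m_k$. So $x(t)=S^{t+c}p$ and $x'(t)=S^{t+c'}p$ on $I$, with $0\le c,c'\le3m_k$ and $M\ge u(m_k)$. By \eqref{gen} and Step 1, $\Sigma\ge\kappa M/2$.

By \eqref{comp} we conclude that $d_N(x,x')\ge10^{-13}\min(\frac14,\frac\kappa2)$ for all large $N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
(2)$\Longrightarrow$(1). If $Y$ is mean Li-Yorke chaotic, so is every system containing it. If $\nu$ is of type $\tau$, we apply Theorem \ref{thm1}, since a point mean proximal to $p$ is quasi-generic for $\nu$.

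\medskip

For the remaining assertions suppose that $\nu$ is not of type $\tau$. Then $\nu$ is not periodic, so the construction above is available. We choose a separating scheme for which $X$ is of class $\tau$. Observe that \eqref{growth} only asks that $m_{k+1}$ be large in terms of $k$ and $m_k$. Observe also that if, for some $\epsilon>0$,
\begin{equation}\label{far}
\text{for each } h\in\Z,\quad \|n+h\|\ge\epsilon\text{ for all large } n\in P,
\end{equation}
then any sufficiently fast subsequence $(m_k)$ of $P$ starting at $\min P$ gives a scheme satisfying (I).

\textit{Case $\tau=4$.} By Lemma \ref{spec}, some $R_\epsilon$ is finite. So $P=\{2,3,\dots\}$ satisfies \eqref{far}. By Lemma \ref{basic}(1), $X$ is mixing.

\textit{Case $\tau=3$.} Some $R_\epsilon$ is not syndetic. Its complement in $\N$ therefore contains intervals $[s_j-j,s_j+2j]$ with $s_j>j$, for all $j\ge1$. The thick set $P=\bigcup_j[s_j,s_j+j]$ satisfies \eqref{far}. By Lemma \ref{basic}(1), $X$ is weakly mixing.

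\textit{Case $\tau=2$.} If $\nu$ does not have discrete spectrum, use the previous case. Otherwise it has an eigenvalue $\lambda$ that is not a root of unity. By the first assertion of Lemma \ref{spec}, $\theta(h)=|\lambda^h-1|$ is a function of the kind required in (II). The powers $\lambda^m$ are dense in $\T$ when $m$ runs through any infinite arithmetic progression. So we can choose $m_k\equiv k\pmod{k!}$ inductively to satisfy \eqref{growth} and (II). Then $P=\{m_k\}$ meets each residue class of each modulus infinitely often. By Lemma \ref{basic}(1), $X$ is totally transitive.

\textit{Case $\tau=1$.} If $\nu$ is not rigid, use the case $\tau=4$. If it is rigid, we can choose $m_k$ inductively to satisfy \eqref{growth} and (II) with $\theta=\|\cdot\|$. By Lemma \ref{basic}(1), $X$ is transitive.

\medskip

In every case $(X,\sigma)$ satisfies the hypotheses of (1), by Lemma \ref{basic}. By Lemma \ref{sep} it has no mean Li-Yorke pair of transitive points. This proves the last assertion of the theorem.

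Finally, if (1) holds, then $X$ has an uncountable mean Li-Yorke set $K$. By Lemma \ref{sep}, at most one point of $K$ is marked. By Lemma \ref{unmarked}, there are $M\ge0$ and an uncountable $K'\subset K$ with $\sigma^MK'\subset Y\cup D$. The map $\sigma^M$ is injective on $K'$, and $\sigma^MK'$ is again a mean Li-Yorke set. At most one of its points lies in $D$. Hence $(Y,S)$ is mean Li-Yorke chaotic, which proves (1)$\Longrightarrow$(2).
\end{proof}

The same recursion, with other spacers, shows that condition (1) of Theorem \ref{thm1} is strictly weaker than mean sensitivity in the setting of \cite{GJ}.

\begin{Example}\label{ex2}
There is a transitive TDS which is not mean sensitive and has a transitive point $q$ such that $q$ is mean proximal to a fixed point and $\ud(q,T^nq)>0$ for all $n\ge1$. By Theorem \ref{thm1} and Remark \ref{rmk}, it has a dense uncountable mean Li-Yorke set.
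\end{Example}

\begin{proof}
Let $\lambda\in\T$ not be a root of unity. Choose $P=\{m_k\}$ with $m_1\geq2$, $m_{k+1}\ge32k^3m_k$ and $|\lambda^{m_k}-1|\le2^{-k}$. As the alphabet take $*$ together with the closed unit disc, the latter with the metric $\frac12|z-z'|$. Let $g(t)=0$ on $\bigcup_k[3km_k,3k^2m_k)$ and $g(t)=\lambda^t$ elsewhere. Define $q$ and $X$ by \eqref{rec}, with $B_n=g$ for all $n$. The proofs of Lemmas \ref{basic}(1) and \ref{chain} apply unchanged.

Let $z\in X$ with $z(0)=*$ have the chain $(m_i,a_i)$. Since $a_{i+1}-a_i\in\{0,m_{i+1}\}$, the limit $\beta=\lim\lambda^{a_i}$ exists. Let $\frac34m_i\le N<\frac34m_{i+1}$ with $i$ large, so that $z(t)=C_{m_i}(t+a_i)$ for $t<N$. By \eqref{rec}, $C_{m_i}(s)$ is within $2^{-i}$ of $g(s)$ for all but $O(i^2m_{i-1})$ values of $s$. For $t<N$ we have $g(t+a_i)=\lambda^{a_i}g(t)$, except when $t<3i^2m_{i-1}$ and except for at most $4m_i$ further values of $t$, all at least $(3i-2)m_i$. The total number of exceptions is $o(N)$. Hence $z$ is mean asymptotic to $\beta g$.

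It follows that the open set $\{z\in X:z(0)=*\}$ is totally bounded for $\ud$. By Lemmas \ref{dich}(1) and \ref{myc}, this excludes mean sensitivity. For $z=q$ we have $\beta=1$. So $q$ is mean proximal to the fixed point $0^\infty\in X$, and $\ud(q,\sigma^nq)\ge\frac12|\lambda^n-1|>0$ for all $n\ge1$.
\end{proof}

\end{document}
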